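\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
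\newtheorem{SettingNotation}[Theorem]{Setting and Notation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Hamming weights and syzygies of symbolic powers]{Generalized Hamming weights and the syzygies of symbolic powers of Stanley-Reisner ideals of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Hamming weights of a matroid are the initial degrees of the syzygy modules of its Stanley-Reisner ideal (Johnsen-Verdure), and they determine the initial degrees of the symbolic powers of that ideal (DiPasquale-Fouli-Kumar-Toh\v{a}neanu). We show that these theorems are two boundary cases of one formula, which gives the initial degree of every syzygy module of every symbolic power in terms of the weights. The formula comes from a complete description of the minimal free resolution. For every matroid and every symbolic power, over any field, we give the multigraded Betti numbers, a basis, and a closed formula for the differential. It follows that the weights of a matroid and of its dual are both subadditive exactly when the initial degree of the $i$-th syzygy module of the $s$-th symbolic power depends only on $s+i$. The resolution specializes to matroid configurations. It also extends to intersections of unequal powers of the associated primes, provided that the exponents form a valuated matroid, and all of these ideals are Cohen-Macaulay.
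\end{abstract}

\maketitle

\section{Introduction}

The symbolic powers of a radical ideal define the uniform thickenings of a variety, and their minimal free resolutions are known for very few families of ideals. Stanley-Reisner ideals of matroids are natural candidates for a complete answer. By a theorem of Minh-Trung~\cite{MT11} and Varbaro~\cite{Var}, they are the only squarefree monomial ideals whose symbolic powers are all Cohen-Macaulay. Let $M$ be a matroid of rank $k$ on $n$ elements, let $I\subset S=\LL[x_1,\ldots,x_n]$ be its Stanley-Reisner ideal, and put $c=n-k$. Then the minimal free resolution of $S/I^{(s)}$ has length $c$. For $1\le i\le c$, write $t_i(s)$ for the initial degree of the $i$-th syzygy module of $S/I^{(s)}$.

Two theorems tie these numbers to the generalized Hamming weights $d_1<\cdots<d_c$ of $M$, invariants which came to prominence through Wei's work on linear codes~\cite{Wei}. Johnsen and Verdure~\cite{JV} proved that $t_i(1)=d_i$. The main theorem of DiPasquale, Fouli, Kumar, and Toh\v{a}neanu~\cite[Theorem~5.9]{DFKT} states that the initial degree $t_1(s)$ of $I^{(s)}$ equals
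\[
\alpha_s(d):=\min\{d_{r_1}+\cdots+d_{r_p}~:~ 1\le r_j\le c,\ r_1+\cdots+r_p=s\}.
\]
It also gives a closed form for this minimum when the weights are \emph{subadditive and cosubadditive}, that is, when the weights of both $M$ and $M^*$ are subadditive. So the two edges of the array $(t_i(s))$ are governed by the weights.

We determine the whole array. In Theorem~\ref{thm:main} we prove that, for every matroid and all $s$ and $i$,
\begin{equation}\label{eq:intro}
t_i(s)=\min\{d_{r_1}+\cdots+d_{r_p}~:~ 1\le r_j\le c,\ r_1+\cdots+r_p=s+i-1,\ r_1\ge i\}.
\end{equation}
This gives a homological meaning to the hypothesis studied in~\cite{DFKT}. If $M$ has no loops or coloops, its weights are subadditive and cosubadditive if and only if $t_i(s)$ depends only on $s+i$. We also find the largest degree at each step of the resolution (Theorem~\ref{thm:max}). The last step recovers the regularity formula of Minh and T.~N.~Trung~\cite{MT19}.

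Behind \eqref{eq:intro} lies a description of the entire minimal free resolution. Call a union of circuits a \emph{cyclic set}. The multidegrees at step $i$ of the resolution of $S/I^{(s)}$ are exactly the monomials $x^{U_1}\cdots x^{U_p}$, where $U_1\supseteq\cdots\supseteq U_p$ are cyclic sets whose nullities add up to $s+i-1$ and $U_1$ has nullity at least $i$. Each multiplicity is a coefficient in a product of characteristic polynomials of minors of $M^*$, divided by a linear factor (Theorem~\ref{thm:chains}). We then write down a basis for the resolution, together with a differential which resembles that of the Koszul complex (Theorem~\ref{thm:res}).

Several special cases were known. For $s=1$, the Betti numbers go back to Stanley~\cite{Sta} (see also~\cite{JV}) and the resolution to Novik, Postnikov, and Sturmfels~\cite{NPS}. Other constructions of it were given recently by Mantero and Nguyen~\cite{MN26} and by Powell~\cite{Pow}. For $i=1$, our description is the structure theorem of Mantero and Nguyen for the generators of $I^{(s)}$ \cite[Theorem~3.7]{MN24}; compare \cite[Theorem~5.8]{DFKT}. For uniform matroids, that is, for star configurations, the graded Betti numbers of all symbolic powers were found by Mantero~\cite{Man} and by Biermann et al.~\cite{BDG}. Their arguments rest on linear quotients, which are not available for general matroids.

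Our method needs only an exchange inequality, so it applies to more ideals than symbolic powers. We resolve $\bigcap_B P_B^{m(B)}$, where $B$ runs over the bases of $M^*$, whenever $m$ is a valuation in the sense of Dress and Wenzel~\cite{DW}. These ideals are therefore Cohen-Macaulay (Theorem~\ref{thm:betti}), and a converse holds (Proposition~\ref{prop:converse}). They include the slightly mixed symbolic powers, whose Cohen-Macaulayness was proved in~\cite{MN25}. See~\cite{LM} for a discussion of unequal exponents in general.

We proceed as follows. Section~\ref{sec:prelim} collects background. In Section~\ref{sec:betti} we compute the Betti numbers, and in Section~\ref{sec:res} we construct the resolution. Section~\ref{sec:weights} contains the proof of \eqref{eq:intro} and its consequences, and does not depend on Section~\ref{sec:res}. In Section~\ref{sec:classes} we specialize to families of matroids and codes. In Section~\ref{sec:config} we pass to the matroid configurations of Geramita, Harbourne, Migliore, and Nagel~\cite{GHMN}. Section~\ref{sec:final} contains a further remark and two questions.

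\textbf{Related work:}
In~\cite{MN26}, Mantero and Nguyen announce a sequel. It is to show that all symbolic powers of $I$ are minimally resolved by iterated mapping cones, and to connect their multigraded Betti numbers with the generators of higher symbolic powers. The idea of such a connection is thus theirs, and the sequel may overlap with Theorem~\ref{thm:chains}. To our knowledge it has not appeared. The announcement gives no formula for the Betti numbers or the differentials, and it does not concern Hamming weights or valuations. Our proofs do not use mapping cones.

\section{Preliminaries on matroids, weights, and ideals}\label{sec:prelim}

\subsection{Matroids}
Our reference for matroids is~\cite{Oxl}. Throughout, $\NN=\{0,1,2,\ldots\}$ and $M$ is a matroid of rank $k<n$ on $E=[n]$. Its dual $M^*$ has rank $c=n-k$ and set of bases $\cB(M^*)$. Loops and coloops are allowed unless we say otherwise. For $U\subseteq E$, let $\one_U$ be the indicator vector of $U$, and for $a\in\RR^E$ let $a(U)=\sum_{e\in U}a_e$. Vectors are ordered coordinatewise. The \emph{nullity} of $U$ is
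\begin{equation}\label{eq:nullity}
n_M(U)=|U|-\rk_M(U)=c-\rk_{M^*}(E\setminus U)=\min_{B\in\cB(M^*)}|B\cap U|.
\end{equation}
A set is \emph{cyclic} if it is a (possibly empty) union of circuits of $M$, or equivalently if its complement is a flat of $M^*$. Hence the cyclic sets form a lattice which is graded by nullity. The union of the circuits contained in a set $U$ has the same nullity as $U$.

\subsection{Broken circuits and truncations}\label{ss:nbc}
We recall some standard facts from~\cite{Bj92}. Let $N$ be a loopless matroid on a subset of $[n]$. Its characteristic polynomial, written with positive coefficients, is
\[
\pi(N;z)=\sum_{A}(-1)^{|A|}(-z)^{\rk_N(A)}=\sum_{F}|\mu(\emptyset,F)|\,z^{\rk_N(F)}.
\]
Here $A$ runs over all subsets of the ground set, $F$ runs over the flats, and $\mu$ is the M\"obius function. This polynomial is multiplicative on direct sums.

A set $\{e_1<\cdots<e_i\}$ is an \emph{nbc set} (it contains no broken circuit) if $e_p=\min\cl_N\{e_p,\ldots,e_i\}$ for all $p$. Such sets are independent. By the Whitney-Rota theorem, the coefficient of $z^i$ in $\pi(N;z)$ counts the nbc sets of size $i$. Suppose that the ground set is nonempty, and let $\kappa_i(N)$ be the number of nbc sets of size $i$ that contain its least element. Then
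\begin{equation}\label{eq:kappa}
\frac{\pi(N;z)}{1+z}=\sum_{i\ge1}\kappa_i(N)z^{i-1},\qquad\text{and}\qquad \kappa_i(N)>0\iff 1\le i\le\rk(N).
\end{equation}

\begin{Lemma}\label{lem:folkman}
Let $N$ be a loopless matroid on a nonempty set and let $j\ge0$. Over any field, the simplicial complex $\Gamma_j(N)=\{A:\rk_N(A)\le j\}$ has reduced homology of dimension $\kappa_{j+1}(N)$ in degree $j-1$, and no other reduced homology.
\end{Lemma}

\begin{proof}
If $j=0$ the complex is $\{\emptyset\}$, and if $j\ge\rk(N)$ it is a nonempty simplex. The statement holds in both cases. Otherwise, the closure operator retracts the poset of nonempty faces of $\Gamma_j(N)$ onto the poset of flats of ranks $1,\ldots,j$, and it is a homotopy equivalence. The latter poset is the proper part of the lattice of flats of the truncation of $N$ to rank $j+1$. By Folkman's theorem~\cite{Fol}, its reduced homology lies in degree $j-1$. The dimension is therefore the absolute value of
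\[
\sum_{\rk_N(A)\le j}(-1)^{|A|}=\sum_{p=0}^j(-1)^p\big(\kappa_{p+1}(N)+\kappa_p(N)\big)=(-1)^j\kappa_{j+1}(N),
\]
where $\kappa_0(N)=0$.
\end{proof}

\subsection{Symbolic powers and generalized Hamming weights}
Let $S=\LL[x_e:e\in E]$, where $\LL$ is a field, and let $\fm$ be its homogeneous maximal ideal. For $U\subseteq E$, write $x^U=\prod_{e\in U}x_e$ and $P_U=\langle x_e:e\in U\rangle$. The Stanley-Reisner ideal $I=I_{\Delta(M)}$ is generated by the monomials $x^C$ with $C$ a circuit of $M$, and
\[
I^{(s)}=\bigcap_{B\in\cB(M^*)}P_B^s.
\]
For a proper monomial ideal $J$ and $i\ge1$, the multigraded Betti numbers are given by \cite[Theorem~1.34]{MS}:
\begin{equation}\label{eq:koszul}
\beta_{i,a}(S/J)=\dim_\LL\widetilde H_{i-2}(K^a(J);\LL),\qquad K^a(J)=\{A\subseteq\supp(a):x^{a-\one_A}\in J\}.
\end{equation}

The \emph{generalized Hamming weights} of $M$ are $d_r=\min\{|U|:n_M(U)\ge r\}$ for $r\in[c]$. When $M$ is the matroid of a parity check matrix of a code, they are the generalized Hamming weights of that code. For any sequence $d=(d_1,\ldots,d_c)$ of positive integers and any $m\in\NN$, put
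\[
\alpha_m(d)=\min\Big\{\sum_{r=1}^c b_rd_r~:~ b_r\in\NN,\ \sum_{r=1}^c rb_r=m\Big\},
\]
so that $\alpha_0(d)=0$. The sequence $d$ is \emph{subadditive} if $d_{r+r'}\le d_r+d_{r'}$ whenever $r+r'\le c$. Equivalently, $\alpha_r(d)=d_r$ for all $r\in[c]$. The weights of $M$ are \emph{cosubadditive} if those of $M^*$ are subadditive. We shall need the following numerical criterion.

\begin{Theorem}[{\cite[Corollary~4.15 and Theorem~5.9]{DFKT}}]\label{thm:DFKT}
Suppose that $M$ has no loops or coloops, so that $d_c=n$. Its weights are subadditive and cosubadditive if and only if $\alpha_{qc+r}(d)=qn+d_r$ for all $q\in\NN$ and $r\in[c]$.
\end{Theorem}

\subsection{Valuated matroids}
Following~\cite{DW}, a function $\lambda:\cB(M^*)\to\ZZ$ is a \emph{valuation} if it has the following property. For all bases $B,B'$ and every $e\in B\setminus B'$, there is $f\in B'\setminus B$ such that $B-e+f$ and $B'-f+e$ are bases and
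\begin{equation}\label{eq:exchange}
\lambda(B)+\lambda(B')\le\lambda(B-e+f)+\lambda(B'-f+e).
\end{equation}
The zero function is a valuation, by symmetric exchange. Valuations are preserved by adding a constant or a function $B\mapsto a(B)$ with $a\in\ZZ^E$, and by multiplying by a positive integer. The degrees of the nonzero maximal minors of a $c\times n$ matrix of rank $c$ over $\LL[z]$ form a valuation of its column matroid. It is immediate from \eqref{eq:exchange} that the bases at which a valuation is largest are the bases of a matroid.

\section{Betti numbers of symbolic powers}\label{sec:betti}

In this section we compute all multigraded Betti numbers. A reader who is interested only in symbolic powers may take $\lambda=0$ throughout.

\begin{SettingNotation}\label{set:main}
Let $\lambda$ be a valuation of $M^*$, normalized so that $\max\lambda=0$.
\begin{enumerate}
\item For $s\ge1$, let $J_s=\bigcap_{B\in\cB(M^*)}P_B^{\,s+\lambda(B)}$, where $P_B^m=S$ for $m\le0$. If $\lambda=0$, then $J_s=I^{(s)}$.
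\item For $a\in\ZZ^E$, let $v(a)=\min\{a(B)-\lambda(B):B\in\cB(M^*)\}$. Let $N^a$ be the matroid on $E$ whose bases are those attaining this minimum.
\item For $a\in\NN^E$, let $N_a$ be the restriction of $N^a$ to $\supp(a)$, and let $\cl_a$ be its closure operator.
\item Let $\cP$ be the set of all $a\in\NN^E$ such that $N_a$ has no loops.
\end{enumerate}
\end{SettingNotation}

The function $v$ is nondecreasing and $v(0)=0$. For $a\in\NN^E$, we have $x^a\in J_s$ if and only if $v(a)\ge s$. The matroids $N^a$ are the usual initial matroids of $\lambda$. For $\lambda=0$ they are the focal matroids of~\cite{MN26}.

\subsection{The general formula}
The following identity is of a kind familiar in discrete convex analysis~\cite{Mur}. It says that the local behavior of $v$ is described by a matroid rank function.

\begin{Lemma}\label{lem:rank}
For all $a\in\ZZ^E$ and $A\subseteq E$, we have $v(a-\one_A)=v(a)-\rk_{N^a}(A)$.
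\end{Lemma}

\begin{proof}
Put $w(B)=a(B)-\lambda(B)$. We first show that a basis $B$ which does not minimize $w$ can be improved by a single exchange. Choose a minimizer $B'$ with $|B\setminus B'|$ least, choose $e\in B\setminus B'$, and take $f$ as in \eqref{eq:exchange}. Then
\[
w(B-e+f)+w(B'-f+e)\le w(B)+w(B').
\]
The basis $B'-f+e$ is closer to $B$ than $B'$ is, so it is not a minimizer. Hence $w(B-e+f)<w(B)$.

Now $v(a-\one_A)$ is the minimum of $w(B)-|B\cap A|$. Among the bases attaining it, choose $B$ with $w(B)$ least. Suppose that $B$ is not a basis of $N^a$. The exchange above lowers the integer $w(B)$ by at least one and lowers $|B\cap A|$ by at most one, which contradicts the choice of $B$. So the minimum may be taken over the bases of $N^a$, where it equals $v(a)-\rk_{N^a}(A)$.
\end{proof}

In particular,
\begin{equation}\label{eq:P}
a\in\cP\iff v(a-\one_e)<v(a)\ \text{ for all } e\in\supp(a).
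\end{equation}
Thus the nonzero elements of $\cP$ are the exponents of the minimal generators of $J_1,J_2,\ldots$, and $x^a$ is a minimal generator of $J_{v(a)}$ for each such $a$.

\begin{Theorem}\label{thm:betti}
Adopt Setting and Notation~\ref{set:main}. For all $s,i\ge1$ and $a\in\NN^E$,
\[
\beta_{i,a}(S/J_s)=\begin{cases}\kappa_i(N_a)&\text{if } a\in\cP \text{ and } v(a)=s+i-1,\\ 0&\text{otherwise.}\end{cases}
\]
This number is nonzero exactly when $x^a$ is a minimal generator of $J_{s+i-1}$ and $\rk(N_a)\ge i$. Consequently, the Betti numbers do not depend on $\LL$, and $S/J_s$ is Cohen-Macaulay of codimension $c$.
\end{Theorem}

\begin{proof}
Put $j=v(a)-s$. By Lemma~\ref{lem:rank},
\[
K^a(J_s)=\{A\subseteq\supp(a):\rk_{N_a}(A)\le j\}.
\]
If $j<0$, this complex has no faces and no homology. Suppose that $j\ge0$, so that $a\ne0$. If $N_a$ has a loop $e$, then the complex is a cone with apex $e$. If $N_a$ has no loop, then the complex is $\Gamma_j(N_a)$. The formula now follows from \eqref{eq:koszul} and Lemma~\ref{lem:folkman}, and the criterion for nonvanishing follows from \eqref{eq:kappa}. Since $\rk(N_a)\le c$, the projective dimension of $S/J_s$ is at most $c$, which is the height of $J_s$.
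\end{proof}

\subsection{Chains of cyclic sets}
We now make the formula explicit for symbolic powers. The \emph{level sets} of a nonzero $a\in\NN^E$ are the sets $U_j=\{e:a_e\ge j\}$ for $1\le j\le p=\max_e a_e$. Thus $U_1\supseteq\cdots\supseteq U_p\neq\emptyset$ and $x^a=x^{U_1}\cdots x^{U_p}$. We put $U_{p+1}=\emptyset$. For cyclic sets $U\supseteq U'$, define
\[
\pi_{U,U'}(z)=\sum_{U'\subseteq V\subseteq U}|\mu(V,U)|\,z^{\,n_M(U)-n_M(V)},
\]
where $V$ runs over cyclic sets and $\mu$ is the M\"obius function of the lattice of cyclic sets. This is the polynomial $\pi$ of the minor $(M^*/(E\setminus U))\setminus U'$. It equals $1$ if $U=U'$.

\begin{Theorem}\label{thm:chains}
Let $s,i\ge1$, and let $a\in\NN^E$ be nonzero with level sets $U_1\supseteq\cdots\supseteq U_p$. Then $\beta_{i,a}(S/I^{(s)})\ne0$ if and only if
\begin{enumerate}
\item every $U_j$ is cyclic,
\item $n_M(U_1)+\cdots+n_M(U_p)=s+i-1$, and
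\item $n_M(U_1)\ge i$.
\end{enumerate}
In that case, $\beta_{i,a}(S/I^{(s)})$ is the coefficient of $z^{i-1}$ in
\[
\frac{1}{1+z}\prod_{j=1}^p\pi_{U_j,U_{j+1}}(z).
\]
\end{Theorem}

\begin{proof}
Take $\lambda=0$. For a basis $B$ of $M^*$, \eqref{eq:nullity} gives $a(B)=\sum_j|B\cap U_j|\ge\sum_j n_M(U_j)$. Equality holds exactly when $B\setminus U_j$ is a maximal independent subset of $E\setminus U_j$ in $M^*$ for every $j$. Such bases exist, because the sets $E\setminus U_j$ are nested and independent sets can be extended successively. Therefore
\begin{equation}\label{eq:vlevel}
v(a)=\sum_{j=1}^p n_M(U_j).
\end{equation}
These bases are precisely the bases of the direct sum of $M^*|(E\setminus U_1)$ and the minors
\[
N_j=(M^*/(E\setminus U_j))\setminus U_{j+1},\qquad 1\le j\le p.
\]
So $N_a=N_1\oplus\cdots\oplus N_p$, and this matroid has rank $c-\rk_{M^*}(E\setminus U_1)=n_M(U_1)$.

If $E\setminus U_{j+1}$ is a flat of $M^*$, then $N_j$ is loopless if and only if $E\setminus U_j$ is also a flat. By descending induction on $j$, starting from the flat $E\setminus U_{p+1}=E$, we see that $a\in\cP$ if and only if every $U_j$ is cyclic. In that case $\pi(N_a;z)=\prod_j\pi_{U_j,U_{j+1}}(z)$. Now apply Theorem~\ref{thm:betti} and \eqref{eq:kappa}.
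\end{proof}

\begin{Example}[The Fano plane]\label{ex:fano}
Let $M^*$ be the Fano matroid, so that $c=3$ and $d=(4,6,7)$. The nonempty cyclic sets of $M$ are the seven complements $C$ of lines, the seven complements $D$ of points, and $E$. Their nullities are $1$, $2$, and $3$. Take $s=2$.
\begin{itemize}
\item For $i=1$, the chains are $(D)$ and $(C,C)$, each with multiplicity one.
\item For $i=2$, there are $21$ chains $(D,C)$, each with multiplicity one, and the chain $(E)$. The multiplicity of the latter is the coefficient of $z$ in $(1+2z)(1+4z)$.
\item For $i=3$, there are seven chains $(E,C)$. The multiplicity of each is the coefficient of $z^2$ in $(1+z)(1+2z)$.
\end{itemize}
So the minimal free resolution of $S/I^{(2)}$ is
\[
0\to S(-11)^{14}\to S(-7)^6\oplus S(-10)^{21}\to S(-6)^7\oplus S(-8)^7\to S.
\]
\end{Example}

\subsection{The role of valuations}
Taking $\lambda(B)=-b(B)$, up to a constant, shows that Theorem~\ref{thm:betti} covers every proper colon ideal $I^{(s)}:x^b$. Most valuations are not of this form, and the next result shows that valuations are the natural limit of the theorem. For $\lambda=0$ it is the theorem of~\cite{MT11,Var} for pure complexes.

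\begin{Proposition}\label{prop:converse}
Let $\cB$ be a nonempty family of $c$-subsets of $E$, and let $\lambda:\cB\to\ZZ$ be a function with maximum $0$. The following are equivalent.
\begin{enumerate}
\item $\cB$ is the set of bases of a matroid and $\lambda$ is a valuation.
\item The ideal $\bigcap_{B\in\cB}P_B^{\,s+m\lambda(B)}$ is Cohen-Macaulay for all $s,m\ge1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Theorem~\ref{thm:betti}, applied to $m\lambda$, shows that (a) implies (b). For the converse we use three known results.
\begin{itemize}
\item Condition (a) holds if, for every $y\in\RR^E$, the minimizers of $y(B)-\lambda(B)$ are the bases of a matroid \cite[Theorem~6.30]{Mur}.
\item A family of $c$-subsets is the set of bases of a matroid if every edge of the convex hull of its indicator vectors joins two sets that differ by a single exchange~\cite{GGMS}.
\item If $J$ is a Cohen-Macaulay monomial ideal and $x^a\notin J$, then $\sqrt{J:x^a}$ is Cohen-Macaulay \cite[Theorem~1.6]{MT11}.
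\end{itemize}
Suppose that (a) fails. By the first two results, there is a $y$ whose polytope of minimizers has an edge joining sets $B_1,B_2$ with $|B_1\setminus B_2|\ge2$. Add to $y$ a small multiple of a functional which exposes this edge. Then the only minimizers are $B_1$ and $B_2$. This condition on $y$ is given by a rational linear equation and rational strict inequalities, and it is unchanged by adding a multiple of $\one_E$. So we may assume that $y=a/m$ with $a\in\NN^E$ and $m\ge1$.

Put $s=1+a(B_1)-m\lambda(B_1)\ge1$, and let $J$ be the ideal in (b). Then $a(B)<s+m\lambda(B)$ exactly for $B=B_1,B_2$. Hence $\sqrt{J:x^a}=P_{B_1}\cap P_{B_2}$. The two components do not meet in codimension one, so this ideal is not Cohen-Macaulay. By the third result, neither is $J$.
\end{proof}

\section{The minimal free resolution}\label{sec:res}

We keep Setting and Notation~\ref{set:main}. The resolution will be a subcomplex of a large resolution built from chains in $\cP$. Building resolutions from the homology of intervals in a poset of multidegrees is an established technique; see~\cite{NPS,Cla}. The cycles we use are modeled on Bj\"orner's cycles for geometric lattices~\cite{Bj82}. We first need to understand the order on $\cP$.

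\begin{Lemma}\label{lem:floor}
The poset $\cP$ has the following properties.
\begin{enumerate}
\item For each $b\in\NN^E$, there is a largest $\lfloor b\rfloor\in\cP$ with $\lfloor b\rfloor\le b$, and $v(\lfloor b\rfloor)=v(b)$.
\item If $a'<a$ in $\cP$, then $v(a')<v(a)$.
\item For $a\in\cP$ and $A\subseteq\supp(a)$, put $a\langle A\rangle=a-\one_{\cl_a(A)}$. Then $a\langle A\rangle=\lfloor a-\one_A\rfloor$. In particular, $a\langle A\rangle\in\cP$ and $v(a\langle A\rangle)=v(a)-\rk_{N_a}(A)$.
\item Let $a\in\cP$, and let $A\cup\{e\}$ be independent in $N_a$, with $e\notin A$. Then $A$ is independent in $N_{a\langle e\rangle}$, and $(a\langle e\rangle)\langle A\rangle=a\langle A\cup\{e\}\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), we claim that if $a\le b$ and $a_e=b_e$, then
\[
v(a)-v(a-\one_e)\le v(b)-v(b-\one_e).
\]
It suffices to treat $a=b-\one_f$ with $f\ne e$. By Lemma~\ref{lem:rank}, the inequality then reads $\rk\{e,f\}-\rk\{f\}\le\rk\{e\}$ in $N^b$, which is true.

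Now induct on $b(E)$. If $b\in\cP$ there is nothing to prove. Otherwise there is $e\in\supp(b)$ with $v(b-\one_e)=v(b)$. By the claim and \eqref{eq:P}, every $a\in\cP$ with $a\le b$ has $a_e<b_e$. So $b$ and $b-\one_e$ lie above the same elements of $\cP$, and the inductive hypothesis applies.

For (b), we have $a'\le a-\one_e$ for some $e\in\supp(a)$, and we apply \eqref{eq:P}.

For (c), put $F=\cl_a(A)$ and $b=a-\one_F$. We check \eqref{eq:P} for $b$. Let $e\in\supp(b)$. If $e\notin F$, then Lemma~\ref{lem:rank} gives
\[
v(b-\one_e)=v(a)-\rk_{N_a}(F\cup\{e\})=v(b)-1.
\]
Suppose that $e\in F$. Since $e$ is not a loop of $N^a$, some basis $B$ of $N^a$ contains $e$ and satisfies $|B\cap F|=\rk_{N_a}(F)$. Then $b(B)-\lambda(B)=v(b)$, so $v(b-\one_e)<v(b)$. Thus $b\in\cP$, and hence $b\le\lfloor a-\one_A\rfloor$. Both sides have $v$-value $v(a)-\rk_{N_a}(A)$, so they are equal by (b).

For (d), the set $A$ is disjoint from $\cl_a(e)$. Therefore $A\subseteq\supp(a\langle e\rangle)$ and
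\[
a\langle A\cup\{e\}\rangle\le a\langle e\rangle-\one_A\le a-\one_{A\cup\{e\}}.
\]
Applying the monotone map $\lfloor\cdot\rfloor$ and using (c), we get the stated equality. Comparing the values of $v$ on its two sides shows that $A$ has rank $|A|$ in $N_{a\langle e\rangle}$.
\end{proof}

Fix $s\ge1$ and let $\cQ=\{a\in\cP:v(a)\ge s\}$. Let $\GG_0=S$. For $i\ge1$, let $\GG_i$ be the free $S$-module with one basis element $(a_1,\ldots,a_i)$, of multidegree $a_1$, for each chain $a_1>\cdots>a_i$ in $\cQ$. Define $\partial(a)=x^a$ and, for $i\ge2$,
\[
\partial(a_1,\ldots,a_i)=x^{a_1-a_2}(a_2,\ldots,a_i)+\sum_{p=2}^i(-1)^{p-1}(a_1,\ldots,\widehat{a_p},\ldots,a_i).
\]
In multidegree $b$, the complex $\GG$ is the augmented chain complex of the order complex of the finite poset $\{a\in\cQ:a\le b\}$. This poset is empty if $x^b\notin J_s$. If $x^b\in J_s$, it has the largest element $\lfloor b\rfloor$ by Lemma~\ref{lem:floor}(a), so its order complex is a cone. Hence $\GG$ is a free resolution of $S/J_s$.

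\begin{Definition}\label{def:symbols}
Let $i\ge1$, and let $a\in\cP$ satisfy $v(a)=s+i-1$. For an ordered independent set $(e_1,\ldots,e_i)$ of $N_a$, put
\[
[a;e_1,\ldots,e_i]=\sum_{\sigma\in\mathfrak S_i}\sgn(\sigma)\,\big(a,\ a\langle e_{\sigma(1)}\rangle,\ a\langle e_{\sigma(1)},e_{\sigma(2)}\rangle,\ \ldots,\ a\langle e_{\sigma(1)},\ldots,e_{\sigma(i-1)}\rangle\big)\in\GG_i.
\]
Let $\FF_i$ be the submodule of $\GG_i$ generated by all of these elements, and let $\FF_0=S$.
\end{Definition}

By Lemma~\ref{lem:floor}(c), the entries of each summand lie in $\cP$ and have $v$-values $s+i-1,\ldots,s$. So each summand is indeed a chain in $\cQ$. Note that $[a;e]=(a)$ does not depend on $e$.

\begin{Theorem}\label{thm:res}
The modules $\FF_i$ form a subcomplex $\FF$ of $\GG$, and $\FF$ is the minimal free resolution of $S/J_s$. Moreover:
\begin{enumerate}
\item The differential is given by $\partial[a;e]=x^a$ and, for $i\ge2$, by
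\[
\partial[a;e_1,\ldots,e_i]=\sum_{p=1}^i(-1)^{p-1}\,x^{\cl_a(e_p)}\,[a-\one_{\cl_a(e_p)};e_1,\ldots,\widehat{e_p},\ldots,e_i].
\]
\item A basis of $\FF_i$ consists of the elements $[a;e_1,\ldots,e_i]$ such that $a\in\cP$, $v(a)=s+i-1$, and $\{e_1<\cdots<e_i\}$ is an nbc set of $N_a$ with $e_1=\min\supp(a)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We begin with (a). Let $2\le p\le i$. Interchanging $\sigma(p-1)$ and $\sigma(p)$ reverses the sign of $\sigma$ and changes only the $p$-th entry of the corresponding chain. So the terms of $\partial[a;e_1,\ldots,e_i]$ which omit the $p$-th entry cancel in pairs. Only the terms which omit the first entry remain. Group them according to the value of $\sigma(1)$. By Lemma~\ref{lem:floor}(d), those with $\sigma(1)=p$ add up to
\[
(-1)^{p-1}x^{a-a\langle e_p\rangle}\,[a\langle e_p\rangle;e_1,\ldots,\widehat{e_p},\ldots,e_i].
\]
This proves (a), and it shows that $\partial\FF_i\subseteq\fm\FF_{i-1}$.

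For $a\in\cP$ with $v(a)=s+i-1$, let $Z_a$ be the $\LL$-span of the elements $[a;e_1,\ldots,e_i]$. It is a subspace of the $\LL$-span of the chains with first entry $a$. Hence $\FF_i=\bigoplus_a S\otimes_\LL Z_a$, and both $\FF_i$ and $\GG_i/\FF_i$ are free.

Next we show that, for fixed $a$, the $\kappa_i(N_a)$ elements listed in (b) are linearly independent. Let $A=\{e_1<\cdots<e_i\}$ be one of the nbc sets in (b). Put $F_p=\cl_a\{e_p,\ldots,e_i\}$ and
\[
\gamma_A=(a,\ a-\one_{F_i},\ \ldots,\ a-\one_{F_2}).
\]
Distinct subsets of an independent set have distinct closures, so $\gamma_A$ occurs in $[a;A]$ with coefficient $\pm1$. Suppose that it also occurs in $[a;A']$. Then $A'$ has an ordering $e_1',\ldots,e_i'$ with $e_p'\in F_p$ for all $p\ge2$. Hence $e_p'\ge\min F_p=e_p$ for $p\ge2$, and also $e_1'\ge\min\supp(a)=e_1$. So either $A'=A$, or the sum of the elements of $A'$ exceeds that of $A$. Ordering the nbc sets by their sums, we find that the coefficients of the chains $\gamma_A$ in the elements $[a;A']$ form a triangular matrix with diagonal entries $\pm1$. This proves independence.

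Finally, consider $\GG\otimes_S\LL$ in multidegree $a$, where it is spanned by the chains with first entry $a$. By Lemma~\ref{lem:floor}(b), such a chain has at most $i$ entries. So there are no nonzero boundaries in homological degree $i$. By (a), the space $Z_a$ consists of cycles, and therefore it embeds in
\[
H_i(\GG\otimes_S\LL)_a=\Tor_i^S(S/J_s,\LL)_a.
\]
By Theorem~\ref{thm:betti}, this space has dimension $\kappa_i(N_a)$. So the embedding is an isomorphism, and (b) follows.

Theorem~\ref{thm:betti} also shows that these are the only nonzero components of $\Tor_i^S(S/J_s,\LL)$ for $i\ge1$. Thus $\FF\otimes_S\LL\to\GG\otimes_S\LL$ is a quasi-isomorphism, and $(\GG/\FF)\otimes_S\LL$ is exact. Filter the free complex $\GG/\FF$ by the powers of $\fm$. The successive quotients are direct sums of copies of $(\GG/\FF)\otimes_S\LL$, and the filtration is finite in each multidegree. So $\GG/\FF$ is exact. Hence $\FF$ resolves $S/J_s$, and it is minimal by (a).
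\end{proof}

\begin{Remark}
The complex $\FF$ involves no choices; the order on $E$ enters only in the basis. The coordinates of any $[a;e_1,\ldots,e_i]$ in that basis are found by solving the triangular system in the proof. They are therefore integers, and the same matrices serve over every field.
\end{Remark}

\begin{Example}
Let $I=\langle x_1x_2,x_1x_3,x_2x_3\rangle$, $s=2$, and $a=(2,2,1)$. The bases of $N_a$ are $\{1,3\}$ and $\{2,3\}$, so $\cl_a(1)=\{1,2\}$ and $\cl_a(3)=\{3\}$. Hence
\[
\partial[a;1,3]=x_1x_2\,[(1,1,1);3]-x_3\,[(2,2,0);1].
\]
This is the relation between the generators $x_1x_2x_3$ and $x_1^2x_2^2$ of $I^{(2)}$. The two permutations of $a$ give the remaining basis elements of $\FF_2$.
\end{Example}

\section{Generalized Hamming weights and the degrees of syzygies}\label{sec:weights}

We return to symbolic powers, so $\lambda=0$ in this section. With matroid configurations in mind, we allow the variables to have arbitrary positive degrees.

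\begin{SettingNotation}\label{set:weights}
Let $\deg x_e=\delta_e$, where the $\delta_e$ are positive integers. For $r\in[c]$, let
\[
d_r=\min\{\delta(U):n_M(U)\ge r\}.
\]
In the standard grading these are the generalized Hamming weights of $M$. For $s\ge1$ and $i\in[c]$, let $t_i(s)$ and $T_i(s)$ be the least and the largest degree of a basis element at step $i$ of the minimal free resolution of $S/I^{(s)}$.
\end{SettingNotation}

The case $s=1$ of the next theorem is the result of Johnsen and Verdure~\cite{JV}, and the case $i=1$ is the formula of \cite[Theorem~5.9]{DFKT}.

\begin{Theorem}\label{thm:main}
Adopt Setting and Notation~\ref{set:weights}.
\begin{enumerate}
\item For all $s\ge1$ and $i\in[c]$,
\[
t_i(s)=\min\big\{d_r+\alpha_{s+i-1-r}(d)~:~ i\le r\le\min\{c,\,s+i-1\}\big\}.
\]
In particular, $t_i(1)=d_i$, $t_1(s)=\alpha_s(d)$, and $t_c(s)=d_c+\alpha_{s-1}(d)$.
\item We have $\alpha_{s+i-1}(d)\le t_i(s)\le d_i+\alpha_{s-1}(d)$. For every $i$, the ratio $t_i(s)/s$ tends to the Waldschmidt constant $\widehat\alpha(I)=\min_{r\in[c]} d_r/r$.
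\item The sequence $d$ is subadditive if and only if $t_i(s)=d_{s+i-1}$ whenever $s+i-1\le c$.
\item Let $h$ be the largest index with $d_h/h=\widehat\alpha(I)$. Then $t_i(s)=t_1(s+i-1)$ for all large $s$ if and only if $i\le h$.
\item Suppose that the grading is standard and that $M$ has no loops or coloops. The following are equivalent:
\begin{itemize}
\item the generalized Hamming weights of $M$ are subadditive and cosubadditive;
\item $t_i(s)=qn+d_r$ whenever $s+i-1=qc+r$ with $q\in\NN$ and $r\in[c]$;
\item $t_i(s)$ depends only on $s+i$.
\end{itemize}
These conditions hold for $M$ if and only if they hold for $M^*$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $m=s+i-1$. For (a), let $\tau$ be the stated minimum. Suppose that $\beta_{i,a}(S/I^{(s)})\ne0$, and let $r_j$ be the nullity of the level set $U_j$ of $a$. By Theorem~\ref{thm:chains}, we have $r_j\in[c]$, $r_1\ge i$, and $\sum_j r_j=m$. Hence
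\[
\deg x^a=\sum_j\delta(U_j)\ge\sum_j d_{r_j}\ge d_{r_1}+\alpha_{m-r_1}(d)\ge\tau.
\]

Conversely, write $\tau=\sum_j d_{r_j}$ with $r_1\ge i$ and $\sum_j r_j=m$. Choose sets $V_j$ with $n_M(V_j)\ge r_j$ and $\delta(V_j)=d_{r_j}$. These sets need not be nested. Put $b=\sum_j\one_{V_j}$. Then $\deg x^b=\tau$, and \eqref{eq:nullity} shows that $b$ satisfies
\begin{equation}\label{eq:two}
v(b)\ge m\qquad\text{and}\qquad n_M(\supp(b))\ge i.
\end{equation}
Let $a\le b$ be minimal among the vectors in $\NN^E$ that satisfy \eqref{eq:two}, and let $U_1\supseteq\cdots\supseteq U_p$ be its level sets.

Replacing each $U_j$ by the union of the circuits it contains keeps the sets nested and preserves their nullities. By \eqref{eq:vlevel}, it preserves \eqref{eq:two}. So every $U_j$ is cyclic, by minimality.

Suppose that $v(a)>m$. Choose $e\in U_p$ and put $a'=a-\one_e$, so that $v(a')\ge m$. If $p\ge2$, then $a'$ has the same support as $a$. If $p=1$, then $n_M(\supp(a'))=v(a')\ge m\ge i$. In both cases $a'$ satisfies \eqref{eq:two}, a contradiction. So $v(a)=m$, and Theorem~\ref{thm:chains} gives $\beta_{i,a}(S/I^{(s)})\ne0$. Therefore $t_i(s)\le\deg x^a\le\tau$.

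For (b), the lower bound holds because $d_r+\alpha_{m-r}(d)\ge\alpha_m(d)$, and the upper bound is the term $r=i$ in (a). Let $\rho=\min_r d_r/r$. Then $l\rho\le\alpha_l(d)\le l\rho+cd_1$ for all $l\in\NN$. For the second inequality, use as many copies as possible of an index attaining $\rho$, and complete the sum with copies of $1$. So $t_i(s)/s\to\rho$, and the case $i=1$ identifies $\rho$ with $\widehat\alpha(I)$.

For (c), let $m\le c$. By (b) and the term $r=m$ in (a), we have $\alpha_m(d)\le t_i(s)\le d_m$, with equality on the left for $i=1$. Now recall that $d$ is subadditive if and only if $\alpha_m(d)=d_m$ for all $m\le c$.

For (d), let $(b_r)$ attain the minimum defining $\alpha_m(d)$. If $m\ge c^3$, then $b_r\ge h$ for some $r$. Replacing $h$ copies of $r$ by $r$ copies of $h$ does not increase the sum, since $rd_h\le hd_r$. So $\alpha_m(d)=d_h+\alpha_{m-h}(d)$. By (a) and (b), it follows that $t_i(s)=\alpha_m(d)=t_1(m)$ for $i\le h$. Now let $i>h$, and let $m$ be a multiple of $h$. Then $\alpha_m(d)=m\rho$, while $d_r+\alpha_{m-r}(d)>m\rho$ for every admissible $r\ge i$. So $t_i(s)>t_1(m)$ for infinitely many $s$.

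For (e), assume the first condition and write $m=qc+r$. By (b) and Theorem~\ref{thm:DFKT}, we have $t_i(s)\ge qn+d_r$. If $q=0$, then equality holds by (c). If $q\ge1$, the term of index $c$ in (a) is $n+\alpha_{(q-1)c+r}(d)=qn+d_r$, so equality holds again. This gives the second condition, which clearly implies the third. Assume the third. For $r\in[c]$ and $l\ge1$, part (a) gives
\[
\alpha_r(d)=t_1(r)=t_r(1)=d_r\qquad\text{and}\qquad\alpha_{l+c}(d)=t_1(l+c)=t_c(l+1)=n+\alpha_l(d).
\]
Hence $\alpha_{qc+r}(d)=qn+d_r$ for all $q$ and $r$, and the first condition holds by Theorem~\ref{thm:DFKT}. Finally, the first condition is symmetric in $M$ and $M^*$.
\end{proof}

\begin{Example}
The matroid of \cite[Example~9.1]{DFKT} has Stanley-Reisner ideal
\[
I=\langle x_1x_2,\ x_1x_4,\ x_2x_4,\ x_1x_3x_5,\ x_2x_3x_5,\ x_3x_4x_5\rangle.
\]
Its weights $d=(2,3,5)$ are subadditive but not cosubadditive. Theorem~\ref{thm:main} gives $t_1(2)=3$, $t_2(2)=5$, and $t_3(2)=7$, whereas $t_1(4)=6$. So the constraint $r_1\ge i$ in \eqref{eq:intro} cannot be dropped.
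\end{Example}

The largest degrees behave more simply. They are attained by chains in which every set after the first is one and the same circuit.

\begin{Theorem}\label{thm:max}
Adopt Setting and Notation~\ref{set:weights}. For all $s\ge1$ and $i\in[c]$,
\[
T_i(s)=\max\{\delta(V)+(s-1)\delta(C)~:~ V\text{ is cyclic},\ n_M(V)=i,\ C\subseteq V\text{ is a circuit}\}.
\]
\end{Theorem}

\begin{proof}
For each such pair $(V,C)$, the vector $\one_V+(s-1)\one_C$ satisfies the conditions of Theorem~\ref{thm:chains}. So $T_i(s)$ is at least the stated maximum.

Conversely, let $U_1\supseteq\cdots\supseteq U_p$ satisfy those conditions, and let $C\subseteq U_1$ be a circuit with $\delta(C)$ largest. If $W'$ covers $W$ in the lattice of cyclic subsets of $U_1$, then $W'=W\cup C'$ for any circuit $C'\subseteq W'$ not contained in $W$. Hence $\delta(W')\le\delta(W)+\delta(C)$. Since the lattice is graded by nullity, we obtain
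\[
\delta(W')\le\delta(W)+\big(n_M(W')-n_M(W)\big)\delta(C)
\]
for all cyclic sets $W\subseteq W'\subseteq U_1$. Choose a cyclic set $V$ of nullity $i$ with $C\subseteq V\subseteq U_1$. Apply the inequality to $V\subseteq U_1$, and to $\emptyset\subseteq U_j$ for $j\ge2$. Adding the results gives $\sum_j\delta(U_j)\le\delta(V)+(s-1)\delta(C)$.
\end{proof}

\section{Families of matroids and codes}\label{sec:classes}

In this section the grading is standard, and $M$ has no loops or coloops. Many families are known to have subadditive and cosubadditive weights, and Theorem~\ref{thm:main} gives a closed formula for each of them.

\begin{Corollary}\label{cor:families}
Suppose that $M$ or $M^*$ is a sparse paving matroid with $2\le k\le n-2$, a perfect matroid design, or the matroid of a Griesmer code. If $s+i-1=qc+r$ with $q\in\NN$ and $r\in[c]$, then $t_i(s)=qn+d_r$. In the sparse paving case,
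\[
t_i(s)=\begin{cases}qn+k&\text{if } r=1\text{ and } M\text{ is not uniform},\\ qn+k+r&\text{otherwise.}\end{cases}
\]
\end{Corollary}

\begin{proof}
The weights are subadditive and cosubadditive by \cite[Corollary~6.4, Theorem~6.8, and Section~7]{DFKT}, and the first of these references gives their values for sparse paving matroids. Apply Theorem~\ref{thm:main}(e).
\end{proof}

Recall that in a perfect matroid design, flats of equal rank have equal size. Examples are projective and affine geometries, and more generally the matroids of constant weight codes and of first-order Reed-Muller codes. For their duals, the weights determine much more than the initial degrees.

\begin{Corollary}\label{cor:pmd}
If $M^*$ is a perfect matroid design, then the generalized Hamming weights of $M$ determine all graded Betti numbers of all symbolic powers of $I$.
\end{Corollary}

\begin{proof}
Put $d_0=0$. Every cyclic set of nullity $r$ has size $d_r$, so every flat of $M^*$ of rank $j$ has size $f_j=d_c-d_{c-j}$. Let $F\subseteq F'$ be flats of ranks $j\le j'$, and let $j\le l\le j'$. Count the sequences of $l-j$ elements of $F'$ that are independent over $F$. This shows that the number of flats of rank $l$ between $F$ and $F'$ is
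\[
\prod_{u=j}^{l-1}\frac{f_{j'}-f_u}{f_l-f_u}.
\]
These numbers determine how many chains of cyclic sets have prescribed nullities. By the recursion for the M\"obius function, they also determine each $\pi_{U,U'}$ from the nullities of $U$ and $U'$. Now apply Theorem~\ref{thm:chains}.
\end{proof}

\begin{Example}[Simplex codes]
Let $M^*$ be the projective geometry of rank $c\ge2$ over the field with $q$ elements. Then $M$ is the parity check matroid of a simplex code, and $d_r=q^{c-r}(q^r-1)/(q-1)$. An interval of length $g$ in the lattice of flats is again a projective geometry, with polynomial $\prod_{u=0}^{g-1}(1+q^uz)$. Write $[g]_q!$ for the $q$-factorial. By Theorem~\ref{thm:chains}, $\beta_{i,j}(S/I^{(s)})$ is the coefficient of $z^{i-1}$ in
\[
\frac{1}{1+z}\sum\frac{[c]_q!}{[c-r_1]_q!}\prod_{l=1}^p\frac{\prod_{u=0}^{r_l-r_{l+1}-1}(1+q^uz)}{[r_l-r_{l+1}]_q!}.
\]
The sum is over the partitions $c\ge r_1\ge\cdots\ge r_p>r_{p+1}=0$ of $s+i-1$ with $d_{r_1}+\cdots+d_{r_p}=j$. Example~\ref{ex:fano} is the case $q=2$, $c=3$, $s=2$.
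\end{Example}

\section{Matroid configurations}\label{sec:config}

Let $R$ be a standard graded polynomial ring over $\LL$. Let $f_1,\ldots,f_n\in R$ be forms of positive degrees $\delta_1,\ldots,\delta_n$, any $c+1$ or fewer of which form a regular sequence. Define $\phi:S\to R$ by $\phi(x_e)=f_e$, and write $\phi_*(J)=\phi(J)R$. The ideal $\phi_*(I)$ defines a \emph{matroid configuration}, and $\phi_*(I^{(s)})=\phi_*(I)^{(s)}$ for all $s$ by \cite[Theorem~3.6]{GHMN}. The principle that resolutions survive this specialization also comes from~\cite{GHMN}. We include a short proof which covers the ideals $J_s$.

\begin{Corollary}\label{cor:config}
Let $\FF$ be the complex of Theorem~\ref{thm:res}.
\begin{enumerate}
\item The complex $\FF\otimes_SR$ is the minimal graded free resolution of $R/\phi_*(J_s)$.
\item The least and the largest degrees at step $i$ of the minimal free resolution of $R/\phi_*(I)^{(s)}$ are given by Theorems~\ref{thm:main} and~\ref{thm:max}.
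\item If $E_0$ is the union of the circuits of $M$, then
\[
\reg\phi_*(I)^{(s)}=\delta(E_0)-c+1+(s-1)\max\{\delta(C):C\text{ is a circuit of }M\}.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
The complex $\FF\otimes_SR$ has length $c$. By the acyclicity lemma of Peskine and Szpiro~\cite{PS}, it is acyclic provided that $\FF\otimes_SR_\fp$ is acyclic for every prime $\fp$ of height less than $c$. For such a prime, the set $A=\{e:f_e\in\fp\}$ has fewer than $c$ elements. So the forms $f_e$ with $e\in A$ are a regular sequence, and $R$ is flat over $S_A=\LL[x_e:e\in A]$.

Let $\FF'$ be the complex of $S_A$-modules obtained from $\FF$ by setting $x_e=1$ for $e\notin A$. Put $S'=S[x_e^{-1}:e\notin A]$. Since $\FF$ is multigraded, rescaling its basis by units gives $\FF\otimes_SS'\cong\FF'\otimes_{S_A}S'$. The left side is acyclic and $S'$ is free over $S_A$, so $\FF'$ is acyclic. The map $\phi$ extends to $S'\to R_\fp$. Hence $\FF\otimes_SR_\fp\cong\FF'\otimes_{S_A}R_\fp$, which is acyclic by flatness. Minimality holds because the $f_e$ have positive degree. This proves (a), and (b) follows.

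For (c), the quotient $R/\phi_*(I)^{(s)}$ is Cohen-Macaulay of codimension $c$, so the regularity of the ideal is $T_c(s)-c+1$. The only cyclic set of nullity $c$ is $E_0$, and we apply Theorem~\ref{thm:max}.
\end{proof}

When the $f_e$ are the variables, part (c) is the formula of~\cite{MT19}. For $s=1$ and $M$ without coloops, it is \cite[Corollary~8.5(d)]{DFKT}.

\section{Concluding remarks and questions}\label{sec:final}

Theorem~\ref{thm:main}(e) has an asymptotic counterpart. Suppose that the grading is standard and that $M$ has no loops or coloops. By Theorem~\ref{thm:main}(d), we have $t_i(s)=t_1(s+i-1)$ for all $i$ and all large $s$ exactly when $\widehat\alpha(I)=n/c$. This equality says that $\rk_M(U)\ge k|U|/n$ for all $U\subseteq E$, that is, $M$ is \emph{uniformly dense}. The condition passes to the dual, because $\rk_{M^*}(U)=|U|-k+\rk_M(E\setminus U)$.

We always have $\widehat\alpha(I_{\Delta(M)})\le n/c$ and $\widehat\alpha(I_{\Delta(M^*)})\le n/k$. So the uniformly dense matroids are also those for which the reciprocals of the two Waldschmidt constants add up to $1$, the class asked about in \cite[Question~9.2]{DFKT}. Their weights need not be subadditive. For instance, the direct sum of the uniform matroids of rank one on two elements and of rank three on six elements is uniformly dense, and it has $d=(2,5,6,8)$.

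Theorem~\ref{thm:betti} gives every multidegree in the resolution of $J_s$, but our proof of \eqref{eq:intro} uses level sets and needs $\lambda=0$.

\begin{Question}
Is there a notion of generalized Hamming weights for valuated matroids which determines the initial degrees of the syzygy modules of all the ideals $J_s$?
\end{Question}

Slightly mixed symbolic powers of matroids are locally glicci by~\cite{MN25}. The larger supply of Cohen-Macaulay ideals in Theorem~\ref{thm:betti} suggests the following.

\begin{Question}
Is $J_s$ locally glicci for every valuation $\lambda$?
\end{Question}

\end{document}
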